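\documentclass[aps,prd,amssymb,twocolumn,floatfix,nofootinbib,10pt]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,bm}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Kaon-deuteron femtoscopy from a three-body source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $K^-d$ and $K^+d$ correlation functions for a source that emits three particles, so that the deuteron is formed by the same dynamics that scatters the kaon. For a source of radius $R$ in chemical equilibrium we derive a formula that contains only on-shell amplitudes and has an error of order $R^{-4}$. It applies to every partial wave and includes nucleon recoil, breakup, charge exchange, the $\pi\Sigma N$ and $\pi\Lambda N$ channels, and the kaon-deuteron Coulomb force to all orders. The two-body formula used so far, even with an exact Faddeev wave function, misses a term of order $R^{-2}$ and depends on off-shell information at order $R^{-3}$. The missing term comes from three-particle reactions that end in a kaon and a deuteron, and it reverses the sign of the leading breakup contribution. Near the $K^-d$ threshold it is bounded from below by kinematics and the measured $1s$ level of kaonic deuterium. For the smallest Pb-Pb source of ALICE and a relative momentum of 10~MeV the bound is about $0.03$.
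\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The deuterons observed in relativistic heavy-ion collisions are bound by only 2.2~MeV, and they leave the collision together with far more numerous free nucleons. Their momentum correlations with other hadrons therefore involve both the hadron-deuteron interaction and the formation of the deuteron~\cite{Mrowczynski}.

The kaon-deuteron system is now well constrained by experiment. The ALICE collaboration has measured $K^+d$ correlations in p-p collisions~\cite{ALICEpp} and $K^\pm d$ correlations in Pb-Pb collisions~\cite{ALICE}. From the latter it extracted scattering lengths with the Lednick\'y-Lyuboshitz (LL) formula~\cite{LL}. SIDDHARTA-2 has determined the shift and width of the $1s$ level of kaonic deuterium~\cite{SIDD}.

On the theory side, Ramos, Torres-Rincon, de Fagoaga and Cabr\'e~\cite{Ramos} obtained the $K^\pm d$ correlation functions from chiral amplitudes in the fixed-center approximation, adding the strong and Coulomb amplitudes. Elastic unitarity was later restored in that scheme~\cite{Feijoo}. The most complete calculation is that of Marri and Rezaei~\cite{Marri}. They solved the $\bar KNN$--$\pi YN$ Faddeev equations ($Y=\Lambda,\Sigma$) in the s-wave, projected the solution on the deuteron, and added the Coulomb force approximately. They also found that potentials with the same elastic amplitude give correlation functions that differ by up to $0.03$.

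These correlation functions all rest on the two-body Koonin-Pratt formula~\cite{KP}, which keeps only the deuteron component of the wave function. A three-body formula is available~\cite{Mrowczynski,Viviani}, and breakup components have been evaluated numerically for nucleon-deuteron and hyperon-deuteron pairs~\cite{Viviani,Ogata,Kohno}. It reduces to the two-body formula if the wave function is assumed to factorize~\cite{Mrowczynski}. For inelastic channels with \emph{two} particles, the contribution of the inverse reactions is well known~\cite{LLL,Kamiya}. We know of no corresponding result for the three-particle channels of the kaon-deuteron problem.

Here we expand the three-body formula for large sources, with no factorization and no expansion in the strength of the interaction. The main result, Eqs.~(\ref{eq:main})--(\ref{eq:in}), gives the correlation function through order $R^{-3}$ in terms of the on-shell $S$ matrix. Measured against the three-body formula, it lowers the error from order $R^{-2}$, which is that of the approach of Refs.~\cite{Ramos,Marri}, to order $R^{-4}$.

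The method builds on the classical relation between the norm of a scattering state and the energy derivative of its phase~\cite{Bethe,Smith}, whose many-body and anisotropic versions belong to the theory of time delay~\cite{delay}. That relation has long been used in two-body femtoscopy~\cite{LL,Pratt}, and extensions of the LL formula to higher partial waves are given in Refs.~\cite{Murase,Zou}. What is new here is the treatment of a composite particle together with its formation, the three-particle terms, and the inequalities that follow from them.

Section~\ref{sec:corr} defines the Hamiltonian and the source, and Sec.~\ref{sec:ampl} reduces the correlation function to on-shell amplitudes. In Sec.~\ref{sec:results} we work out the threshold region, use the kaonic deuterium data, and compare with the two-body formula. Section~\ref{sec:conclusions} collects the conclusions and the limitations.

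\section{Correlation function}
\label{sec:corr}

Let $m$ and $M$ be the kaon and nucleon masses and $\mu=2mM/(m+2M)$. For a relative momentum $k$ we write $E=k^2/2\mu$ and $v=k/\mu$, with $\hbar=c=1$. The vector $\bm\rho$ joins the two nucleons, and $\bm r$ joins their center of mass to the kaon. The $K^-d$ system has the channels $j=K^-pn$, $\bar K^0nn$, $\pi\Sigma N$, $\pi\Lambda N$, and the $K^+d$ system has $j=K^+pn$, $K^0pp$.

We consider any Hermitian, energy-independent Hamiltonian of the form
\begin{equation}
H=T+V_{NN}+V'\pm\frac{\alpha}{r}\,\cP \qquad (K^\pm d) .
\label{eq:H}
\end{equation}
Here $\cP=|\phi\rangle\langle\phi|$ projects on the deuteron, and $\cQ=1-\cP$. The kinetic term $T$ contains the channel thresholds, through which the isospin mass differences enter. It is nonrelativistic in the kaon channels and may be relativistic in the $\pi YN$ ones. The term $V'$ contains all strong forces other than $V_{NN}$, including channel transitions and possible three-body forces.

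The forces are central and of short range, local or separable, and of arbitrary strength. The deuteron is the only bound pair, and no pair has an infinite scattering length. The Coulomb force is kept exactly in the deuteron channel and is neglected in the others. This class contains the three-body model of Ref.~\cite{Marri}.

Each particle $i$ is emitted from a Gaussian of radius $R_i$. Integrating over the overall position leaves, for the six relative coordinates $X$ of channel $j$, the profile
\begin{align}
s_j(X)&=\exp\left[-\frac{(X,X)_j}{2R^2}\right] , \nonumber\\
(X,X)_j&=R^2\min_{\bm x_0}\sum_{i=1}^3\frac{|\bm r_i-\bm x_0|^2}{R_i^2} ,
\label{eq:form}
\end{align}
where $R^2=R_K^2+R_N^2/2$. We use $(\cdot,\cdot)_j$ also for the associated scalar product. In the kaon channels
\begin{equation}
(X,X)=r^2+\frac{R^2}{2R_N^2}\,\rho^2 ,
\label{eq:formK}
\end{equation}
so that $S_0s_j=S(r)D(\rho)$, with $S_0=(2\pi R^2)^{-3/2}$ and
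\begin{equation}
S(r)=S_0\,e^{-r^2/2R^2} ,\qquad D(\rho)=e^{-\rho^2/4R_N^2} .
\end{equation}
Thus $R$ is the radius used in Refs.~\cite{Ramos,ALICE}.

Our starting point is the three-body formula of Refs.~\cite{Mrowczynski,Viviani}, summed over channels as in Refs.~\cite{LLL,Kamiya}:
\begin{equation}
C(k)=\langle\Psi|\hat S|\Psi\rangle ,\qquad
\hat S=\frac{S_0}{\langle\phi|D|\phi\rangle}\sum_j\omega_j\,s_j\,\Pi_j .
\label{eq:C3}
\end{equation}
The operator $\Pi_j$ projects on channel $j$. By time reversal, $\Psi$ is the scattering state with a unit incident kaon-deuteron wave and outgoing waves in all channels. The denominator accounts for the deuteron formation probability.

The weight $\omega_j$ is the emission probability per state at zero separation, relative to the $K^\pm pn$ channel. Isospin symmetry of the source gives $\omega_j=1$ in all kaon channels. A thermal source with a common radius and in chemical equilibrium gives $\omega_j=1$ in the $\pi YN$ channels too, because the Boltzmann factor depends only on conserved quantities. We set $\omega_j=1$ unless stated otherwise.

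The two-body formula replaces Eq.~(\ref{eq:C3}) by
\begin{equation}
C_{\cP}(k)=\langle\Psi|S(r)\,\cP|\Psi\rangle .
\label{eq:C2}
\end{equation}
We will compare the two for large $R$, at fixed ratios $R_i/R$ and at a fixed energy that is not a three-particle threshold.

\section{\mbox{\boldmath $K^-d$} and \mbox{\boldmath $K^+d$} on-shell amplitudes}
\label{sec:ampl}

The source is rotationally invariant, so the components $\Psi_l$ of different total orbital angular momentum do not interfere, and their Coulomb phases can be dropped. We use two standard properties of three-body scattering states~\cite{FM}. As usual, we take the asymptotic forms to be differentiable in the energy.

First, the deuteron component $\langle\phi|\Psi_l\rangle$ approaches $(2l+1)i^lP_l(\cos\theta)\chi_l(r)/r$ exponentially fast, with
\begin{equation}
\chi_l=\frac{F_l}{k}+f_l\,(G_l+iF_l) .
\label{eq:chi}
\end{equation}
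Here $F_l$ and $G_l$ are Coulomb functions with $\eta=\pm1/ka$, the Bohr radius is $a=1/\mu\alpha$, and $f_l$ is the elastic amplitude in the presence of the Coulomb force.

Second, $\cQ\Psi_l$ decays exponentially in the closed channels. In an open channel it is an outgoing wave that falls as $|X|^{-5/2}$, also in the directions along which two particles stay close. Away from those directions it has the large-$X$ behavior of
\begin{equation}
\int\frac{d^6p}{(2\pi)^6}\,\frac{e^{ip\cdot X}\,\mathcal T_{lj}(p)}{E-E_j(p)+i0} .
\label{eq:out}
\end{equation}
The on-shell reaction amplitude $\mathcal T_{lj}$ is a function of the six final momenta $p$, which also fix the energy. We denote its phase by $\vartheta(p)$ and its differential cross section by $d\sigma_{lj}$. With $\mathsf S_l=1+2ikf_l$, unitarity reads
\begin{equation}
\sigma_l\equiv\sum_j\int d\sigma_{lj}=\frac{\pi}{k^2}(2l+1)\left(1-|\mathsf S_l|^2\right) .
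\label{eq:unit}
\end{equation}

We begin by removing the interference between $\cP\Psi_l$ and $\cQ\Psi_l$. It involves $\cQ D\phi=\cQ(D-1)\phi$, which is of order $R^{-2}$ and is localized in $\rho$. The remaining radial integral is bounded at large $r$ by $\int dr\,r^2\,r^{-1}r^{-5/2}$, which converges. Including the factor $S_0$, the interference is $O(R^{-5})$. Since $\cP\hat S\cP=S(r)\cP$ exactly, we may replace $\hat S$ by
\begin{equation}
\hat S'=S(r)\,\cP+\cQ\hat S\cQ .
\end{equation}

Differentiating $(H-E)\Psi_l=0$ gives $(H-E)\partial_E\Psi_l=\Psi_l$. As $\hat S'$ decreases rapidly, $H$ can be moved to the left without surface terms, and therefore
\begin{equation}
\langle\Psi_l|\hat S'|\Psi_l\rangle=\re\langle\Psi_l|\,[\hat S',H]\,|\partial_E\Psi_l\rangle .
\label{eq:id}
\end{equation}
This identity holds for any energy-dependent normalization of $\Psi_l$. In a bounded region $\hat S'=S_0+O(R^{-5})$, and a constant commutes with $H$. Hence the region where all three particles are close, in which the wave function is not known, contributes only $O(R^{-5})$ to the right-hand side. The same is true of the closed channels.

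The operator $H-V'$ commutes with $\cP$, so that
\begin{align}
[\hat S',H]={}&[S,T_r]\,\cP+\cQ[\hat S,T]\cQ \nonumber\\
&+\left(\cQ[\hat S,V_{NN}]\cQ+[\hat S',V']\right) ,
\label{eq:split}
\end{align}
where $T_r=-\nabla_r^2/2\mu$. We evaluate the three terms in turn.

In the first term, an integration by parts gives $4\pi(2l+1)\int dr\,(-dS/dr)\,W[\chi]$. Here $\chi$ is the exact radial function of the deuteron component, and
\begin{equation}
W[\chi]=\re\left(\frac{\partial\chi^*}{\partial r}\frac{\partial\chi}{\partial k^2}-\chi^*\frac{\partial^2\chi}{\partial r\,\partial k^2}\right) .
\label{eq:W}
\end{equation}
At fixed $r$ we have $-dS/dr=rS/R^2=O(R^{-5})$. With an error of that order we may replace $\chi$ by $\chi_l$ and start the integral at any fixed radius $b_l$.

For the second term we write the outgoing wave of channel $j$ as $|\Psi_l|e^{i\Theta}$. The stationary-phase method applied to Eq.~(\ref{eq:out}) gives, up to a constant and terms of order $1/|X|$,
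\begin{equation}
\Theta=\mathop{\rm ext}_{p,\,t}\left\{p\cdot X+\vartheta(p)-t\,[E_j(p)-E]\right\} .
\end{equation}
The multiplier $t$ imposes the energy shell. In terms of the velocity $w=\nabla_pE_j$, the stationary point satisfies
\begin{equation}
X=wt-\nabla_p\vartheta ,\qquad \nabla_X\Theta=p ,\qquad \partial_E\Theta=t .
\label{eq:ray}
\end{equation}
The probability thus flows along straight rays. A bundle of rays carries the constant flux $v\,d\sigma_{lj}$, which means that
\begin{equation}
|\Psi_l|^2\,d^6X=v\,d\sigma_{lj}\,dt .
\label{eq:flux}
\end{equation}
The neglected part of $\Theta$ changes both $\nabla_X\Theta$ and $\partial_E\Theta$ by a relative amount $O(t^{-2})$, and this is also the accuracy of Eq.~(\ref{eq:flux}).

Next, $[s_j,T]=\frac i2\{\nabla s_j,\hat w\}$, where $\hat w$ is the velocity operator. For relativistic energies there are also terms with three or more derivatives of $s_j$, which contribute $O(R^{-4})$. We insert $\partial_E\Psi_l=(it+\partial_E\ln|\Psi_l|)\Psi_l$ and take the real part. The term with $\partial_E\ln|\Psi_l|$ survives only through its gradient and is of relative order $t^{-2}$. What remains is $-\int d^6X\,|\Psi_l|^2\,t\,w\cdot\nabla s_j$, which by Eqs.~(\ref{eq:ray}) and (\ref{eq:flux}) equals
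\begin{equation}
-v\int d\sigma_{lj}\int_0^\infty\! dt\;t\,\frac{ds_j}{dt}
=v\int d\sigma_{lj}\int_0^\infty\! dt\;s_j ,
\label{eq:dwell}
\end{equation}
with $s_j$ evaluated along the ray. The corrections of relative order $t^{-2}$ add a term of size $\int dt\,t^{-1}|ds_j/dt|=O(R^{-1})$, the integral being taken outside the bounded region. We now define
\begin{equation}
u=\sqrt{(w,w)_j}\, ,\qquad \tau=\frac{(w,\nabla_p\vartheta)_j}{(w,w)_j} .
\label{eq:utau}
\end{equation}
The quantity $u$ is the speed at which the three particles leave the source, and $\tau$ is the time delay of the reaction. Along a ray, $(X,X)_j=u^2(t-\tau)^2+{\rm const}$, and so
\begin{equation}
\int_0^\infty dt\;s_j=\sqrt{\frac\pi2}\,\frac Ru+\tau+O(R^{-1}) .
\end{equation}
This is to be multiplied by $S_0/\langle\phi|D|\phi\rangle=S_0+O(R^{-5})$.

The last term of Eq.~(\ref{eq:split}) vanishes unless two particles are close. Let $x$ be the distance to the third one. The deuteron component does not enter the commutator with $V_{NN}$, and at large $x$ it is exponentially small where $V'$ acts. For the outgoing waves, $|\Psi_l\,\partial_E\Psi_l|=O(x^{-4})$. The commutator is at most of order $S_0\min(1,x^2/R^2)$. The contribution is therefore bounded by a multiple of
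\begin{equation}
S_0\int d^3x\;x^{-4}\min(1,x^2/R^2)=O(R^{-4}) .
\end{equation}
The same estimate covers the kinetic term in these regions, where Eq.~(\ref{eq:out}) does not apply.

Finally we subtract the same expressions for the pure Coulomb wave, whose correlation function is $C_{\rm Coul}$, and sum over $l$. The result is
\begin{widetext}
\begin{align}
C(k)&=C_{\rm Coul}(k)+\sum_l\left[\Delta C^{\rm el}_l(k)+\Delta C^{\rm in}_l(k)\right]+O(R^{-4}) , \label{eq:main}\\
\Delta C^{\rm el}_l&=\frac{4\pi(2l+1)}{R^2}\int_{b_l}^\infty dr\;r\,S(r)\,\Big\{W[\chi_l]-W[F_l/k]\Big\} , \label{eq:el}\\
\Delta C^{\rm in}_l&=v\sum_j\int d\sigma_{lj}\left[\frac{1}{4\pi R^2\,u}+\frac{\tau}{(2\pi R^2)^{3/2}}\right] . \label{eq:in}
\end{align}
\end{widetext}
Only the on-shell amplitudes $f_l$ and $\mathcal T_{lj}$ and their first derivatives appear. The deuteron wave function and the half-off-shell amplitude have dropped out. The radii $b_l$ matter only at order $R^{-5}$. One may take $b_0=b_1=0$, since those integrals converge, and $b_l=l/k$ for $l\ge2$. With this choice $G_l$ stays moderate, and the sum converges as fast as the amplitudes decrease with $l$.

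If the $\pi YN$ weights differ from one, the difference is the expectation value of $(\omega_j-1)s_j$, which Eq.~(\ref{eq:flux}) gives at leading order. The first term of Eq.~(\ref{eq:in}) is then multiplied by $\omega_j$, and there is an additional error of order $(\omega_j-1)R^{-3}$.

\section{Results}
\label{sec:results}

\subsection{Threshold amplitude and scattering length}

For the s-wave we use the Coulomb-modified effective range function $\cK$~\cite{Bethe}. It is defined by $f_0=C_\eta^2f_c$ and
\begin{equation}
\frac1{f_c}=\cK-2k\eta\,h-ikC_\eta^2 ,\quad
\cK=\frac1A+\frac{r_e}{2}k^2+\dots ,
\label{eq:ere}
\end{equation}
where $C_\eta^2=2\pi\eta/(e^{2\pi\eta}-1)$, $h=\re\psi(1+i\eta)-\ln|\eta|$, and $\psi$ is the digamma function. Equation~(\ref{eq:unit}) becomes
\begin{equation}
\sigma_0\,v=-\frac{4\pi}{\mu}\,C_\eta^2|f_c|^2\,\im\cK .
\label{eq:sigv}
\end{equation}

We now apply Eq.~(\ref{eq:id}) to $\Psi_0/(C_\eta f_c)$, the normalization of effective range theory, in which the wave function is regular in $k^2$ at threshold. Its radial function outside the forces is
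\begin{equation}
\tilde\chi=C_\eta G_0+(\cK-2k\eta h)\,\frac{F_0}{kC_\eta} .
\end{equation}
At small $r$, with $\gamma_E$ denoting Euler's constant,
\begin{equation}
\tilde\chi=1\pm\frac{2r}{a}\left(\ln\frac{2r}{a}+2\gamma_E-1\right)+\cK\,r+O(r^2\ln r) .
\end{equation}
Among the displayed terms only $\cK$ depends on $k$, so that $W[\tilde\chi]=-\re d\cK/dk^2$ at $r=0$. The radial equation gives $dW[\tilde\chi]/dr=|\tilde\chi|^2$. Integrating Eq.~(\ref{eq:el}) by parts, we find for the whole s-wave contribution
\begin{widetext}
\begin{equation}
\Delta C_0=\Delta C_{\rm LL}+C_\eta^2|f_c|^2\left\{-\frac{\im\cK}{\mu R^2}\left\langle\frac1u\right\rangle
-4\pi S_0\left[\re\frac{d\cK}{dk^2}+\frac{\im\cK}{\mu}\,\langle\tilde\tau\rangle\right]+O(R^{-4})\right\} .
\label{eq:swave}
\end{equation}
\end{widetext}
Here $\Delta C_{\rm LL}=4\pi\int_0^\infty dr\,S\,(|\chi_0|^2-F_0^2/k^2)$ is the LL term. The averages are weighted with $d\sigma_{0j}$, and $\tilde\tau$ is the delay computed from $\mathcal T_{0j}/f_c$. In this normalization the remainder stays bounded as $k\to0$.

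For $K^+d$ below the breakup threshold, $k<42$~MeV, there is no open three-particle channel. Equation~(\ref{eq:swave}) is then the LL formula with its usual effective range correction, and the error is only $O(R^{-5})$. This justifies that formula for a composite deuteron without assuming factorization. Virtual breakup is already contained in the physical effective range.

A solvable example checks the signs and factors. Take two coupled two-body channels with a zero-range interaction and a constant real inverse $K$ matrix $L_{ij}$. Let $q$, $\mu_2$ and $u=q/\mu_2$ be the momentum, reduced mass and velocity in the second channel. Then $\cK=L_{11}-L_{12}^2/(L_{22}-iq)$ and $f_{21}/f_{11}=-L_{12}/(L_{22}-iq)$. With $N=L_{22}^2+q^2$,
\begin{gather}
\im\cK=-\frac{L_{12}^2\,q}{N} ,\qquad \tilde\tau=\frac{L_{22}}{uN} , \nonumber\\
\re\frac{d\cK}{dk^2}=\frac{L_{12}^2L_{22}\,q}{\mu\,uN^2} .
\end{gather}
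The square bracket in Eq.~(\ref{eq:swave}) vanishes, as it must when there is no interior region. The remaining term is $(\mu_2/\mu)|f_{21}|^2/R^2$ for neutral particles, which is the exact result for this model~\cite{LLL}.

\subsection{Kaonic deuterium}

The strength of the new $R^{-2}$ term can be taken from experiment. SIDDHARTA-2 finds a repulsive shift $\varepsilon_{1s}=810.9\pm24.5\pm2.1$~eV and a width $\Gamma_{1s}=812\pm97\pm33$~eV~\cite{SIDD}. We convert them to a scattering length in the standard way~\cite{Trueman}. The level is a pole of $f_c$ at
\begin{equation}
-\frac{E_B}{\nu^2}=-E_B+\varepsilon_{1s}-\frac i2\Gamma_{1s} ,
\end{equation}
with $E_B=\mu\alpha^2/2=10.406$~keV for the physical reduced mass $\mu=390.8$~MeV. Continuing Eq.~(\ref{eq:ere}) to $k=i/\nu a$, with $a=69.19$~fm, gives
\begin{align}
\frac1A&=-\frac2a\left[\psi(1-\nu)+\frac1{2\nu}-\ln\nu\right] \nonumber\\
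&=-\frac2a\left[\frac1\delta-0.077-3.145\,\delta+O(\delta^2)\right] ,
\end{align}
where $\delta=\nu-1$. We have neglected the term $r_e/2a^2$ and the percent-level effects of vacuum polarization and of the charge radii. The central values give $\delta=0.0407-0.0220\,i$ and
\begin{equation}
1/A=-(0.544+0.299\,i)~{\rm fm}^{-1} ,
\end{equation}
that is, $A=(-1.41+0.78\,i)$~fm.

At $k=10$ and 30~MeV one has $C_\eta^2=2.150$ and $1.328$, and $h=0.769$ and $1.787$. With $\cK=1/A$, Eq.~(\ref{eq:sigv}) gives
\begin{equation}
\frac{\sigma_0v}{4\pi}=0.741~{\rm fm}^2\quad{\rm and}\quad0.407~{\rm fm}^2 .
\label{eq:num}
\end{equation}
The error on the width induces an uncertainty of about 10\%. An effective range of $(2.3-0.7\,i)$~fm, as found in Ref.~\cite{Feijoo}, would raise these two numbers by 1\% and 6\%.

\subsection{\mbox{\boldmath $K^-d$} and \mbox{\boldmath $K^+d$} correlation functions}

We now compare with the two-body formula. Outside a bounded region, Eq.~(\ref{eq:C2}) contains the same functions $\chi_l$, and $dW[\chi_l]/dr=|\chi_l|^2$. It follows that $C_{\cP}=C_{\rm Coul}+\sum_l\Delta C_l^{\rm el}+O(R^{-3})$. Restoring the weights and writing $d\sigma_j=\sum_ld\sigma_{lj}$, we obtain
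\begin{equation}
C-C_{\cP}=\frac{v}{4\pi R^2}\sum_j\omega_j\int\frac{d\sigma_j}{u}+O(R^{-3}) .
\label{eq:diff}
\end{equation}
The difference is positive and of the same order in $R$ as the $|f_0|^2$ term of the LL formula. No improvement of the deuteron-projected wave function can supply it.

Below the breakup threshold only the $\pi YN$ channels contribute, and Eq.~(\ref{eq:diff}) can be bounded without knowing their momentum distribution. Take equal radii $R_i$, so that $R^2=3R_i^2/2$. Equation~(\ref{eq:form}) then gives $u^2\le\frac32(v_\pi^2+v_Y^2+v_N^2)$ in the center-of-mass frame. Each baryon has $v_i^2\le2T_i/M$, where $T_i$ is its kinetic energy. Energy conservation requires $E_\pi+T_Y+T_N=Q$, with $Q=\sqrt s-M_Y-M\le318$~MeV. Therefore
\begin{align}
u^2&\le\frac32\left[1-\frac{m_\pi^2}{E_\pi^2}+\frac{2(Q-E_\pi)}{M}\right] \nonumber\\
&\le\frac32\left[1+\frac{2Q}{M}-3\left(\frac{m_\pi}{M}\right)^{2/3}\right]<(1.14)^2 ,
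\end{align}
where the maximum lies at $E_\pi^3=m_\pi^2M$ and we used $m_\pi\ge135$~MeV. For every Hamiltonian of the form (\ref{eq:H}) with relativistic $\pi YN$ kinematics, and for a common weight $\omega$ of these channels,
\begin{equation}
C-C_{\cP}\ge\frac{\omega}{1.14}\,\frac{\sigma_0v}{4\pi R^2}+O(R^{-3}) .
\label{eq:bound}
\end{equation}
The bound is close to the expected value. For a spectator nucleon at rest, $u^2=v_\pi^2+v_\pi v_Y+v_Y^2$, which gives $u=0.87$ for $\pi\Sigma N$ and $u=1.00$ for $\pi\Lambda N$.

\begin{table}[t]
\centering
\begin{tabular}{c|cc|cc}
\hline\hline
 & \multicolumn{2}{c|}{$k=10$ MeV} & \multicolumn{2}{c}{$k=30$ MeV}\\
$R$ [fm] & bound & $u=0.87$ & bound & $u=0.87$\\
\hline
4.39 & 0.033 & 0.044 & 0.018 & 0.024\\
6.48 & 0.015 & 0.020 & 0.008 & 0.011\\
8.30 & 0.009 & 0.012 & 0.005 & 0.007\\
\hline\hline
\end{tabular}
\caption{The $R^{-2}$ term missing from the two-body $K^-d$ correlation function, for the radii of Ref.~\cite{ALICE} and $\omega=1$. The entries follow from Eqs.~(\ref{eq:num}), (\ref{eq:diff}) and (\ref{eq:bound}) and are proportional to $\omega$.}
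\label{tab:feed}
\end{table}

Table~\ref{tab:feed} lists the values for the ALICE radii. For comparison, the four $\bar KN$ models of Ref.~\cite{Marri} give correlation functions that differ by $0.007$--$0.017$ for $k\ge15$~MeV. The term (\ref{eq:diff}) must therefore be included before $K^-d$ femtoscopy can discriminate between such models.

For $kR\gg1$ the result takes a simple form. At large $r$, $\chi_l\simeq(\mathsf S_le^{i\theta_l}-e^{-i\theta_l})/2ik$, where $\theta_l$ is the phase of the Coulomb functions and $\partial_k\theta_l=r+O(\ln r)$. Equations~(\ref{eq:W}) and (\ref{eq:unit}) give
\begin{equation}
4\pi(2l+1)\left\{W[\chi_l]-W[F_l/k]\right\}=-\sigma_l\,r+O(\ln r) .
\end{equation}
Since $\int_0^\infty dr\,r^2S=1/4\pi$, we arrive at
\begin{equation}
C-C_{\rm Coul}=\frac{1}{4\pi R^2}\sum_j\int d\sigma_j\left(\frac{\omega_jv}{u}-1\right) ,
\label{eq:large}
\end{equation}
up to $O(R^{-3}\ln R)$. A two-body s-wave calculation keeps only the $-1$, and only for $l=0$. In this regime it therefore misses the \emph{leading} coefficient of the strong signal. At $k=100$~MeV, where $v\simeq0.26$ and $u\simeq1$ in the $\pi YN$ channels, the inverse reactions refill about a quarter of the depletion caused by absorption.

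In the breakup and charge-exchange channels they do more than refill it. Let $\Delta_j>0$ be the threshold of such a channel, measured from that of $Kd$. Energy conservation and Eq.~(\ref{eq:formK}) give, for the velocities conjugate to $\bm r$ and $\bm\rho$,
\begin{align}
v^2\left(1-\frac{\Delta_j}{E}\right)&=w_r^2+\frac{M}{2\mu}\,w_\rho^2 , \nonumber\\
u^2&=w_r^2+\frac{R^2}{2R_N^2}\,w_\rho^2 .
\end{align}
The inequality $R^2/R_N^2\le M/\mu$ is equivalent to $mR_K^2\le MR_N^2$, or $R_K\le1.37R_N$ for the physical masses. Under this condition $u^2\le v^2(1-\Delta_j/E)$, and hence
\begin{equation}
\int d\sigma_j\left(\frac vu-1\right)\ge\sigma_j\left[\sqrt{\frac{E}{E-\Delta_j}}-1\right]>0 ,
\label{eq:sign}
\end{equation}
whereas the two-body formula gives $-\sigma_j$. The reason is that the three free particles are slower than the kaon-deuteron pair and stay longer in the source. The kaon then helps to form more deuterons than it breaks. For $K^+d$ these are the only inelastic channels, so the whole $R^{-2}$ term changes sign, although the $R^{-3}$ term may dominate at present radii.

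We turn finally to the off-shell dependence, which has been raised as a general objection to femtoscopy~\cite{Epelbaum}. Consider a two-body wave function $\varphi$ generated by a complex, energy-dependent potential $U$. The steps leading to Eq.~(\ref{eq:id}) now give $C_{\rm Coul}+\sum_l\Delta C_l^{\rm el}$ plus
\begin{equation}
S_0\,\re\!\left[\langle\varphi|\partial_EU|\varphi\rangle+\langle\varphi|U-U^\dagger|\partial_E\varphi\rangle\right]+O(R^{-5}) .
\label{eq:off}
\end{equation}
The elastic amplitude does not fix this term. Indeed, Ref.~\cite{Marri} reports spreads of $0.027$--$0.032$, $0.009$--$0.012$ and $0.005$--$0.006$ among phase-equivalent potentials for the three radii of Table~\ref{tab:feed}. These are close to the ratios $1:0.31:0.15$ of an $R^{-3}$ law.

Even the complete $S$ matrix does not fix $C_{\cP}$ at this order. Let $\xi_1$ and $\xi_2$ be localized states in the $\cP$ and $\cQ$ spaces. The unitary operator $\exp[\epsilon(|\xi_1\rangle\langle\xi_2|-|\xi_2\rangle\langle\xi_1|)]$ adds a short-range three-body force to $H$ and leaves all on-shell amplitudes unchanged. To first order in $\epsilon$ it changes $C_{\cP}$ by $2\epsilon S_0\,\re\langle\Psi|\xi_1\rangle\langle\xi_2|\Psi\rangle+O(R^{-5})$. By contrast, Eq.~(\ref{eq:main}) shows that two Hamiltonians of the form (\ref{eq:H}) with the same $S$ matrix give the same $C$ through order $R^{-3}$. For an equilibrium source, the ambiguous term (\ref{eq:off}) is replaced by the on-shell expression (\ref{eq:in}).

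\section{Conclusions}
\label{sec:conclusions}

We have reduced the three-body $K^\pm d$ correlation function of a large equilibrium source to on-shell amplitudes, with an error of order $R^{-4}$. The result needs none of the three approximations left open in Ref.~\cite{Ramos}: static nucleons, neglect of breakup, and additive strong and Coulomb amplitudes. It also removes the deuteron projection and the s-wave truncation of the Faddeev calculation of Ref.~\cite{Marri}.

The two-body formula misses a positive term of order $R^{-2}$. Near the $K^-d$ threshold this term is bounded from below by the kaonic deuterium data, and at the smallest ALICE radius it exceeds the differences between current $\bar KN$ models. Above the breakup threshold it reverses the sign of the leading breakup contribution. The off-shell ambiguity of order $R^{-3}$ disappears once all channels are counted.

The result has clear limits. The expansion is asymptotic, and we have established the order of the remainder but not its coefficient. It requires $R$ to be large compared with the deuteron and with the wavelengths in the open three-particle channels. It is thus safest for central Pb-Pb collisions, may have sizable corrections at $R=4.39$~fm, and does not apply to p-p collisions. Equation~(\ref{eq:C3}) assumes emission at equal times, which is less accurate for a fast pion, and the $\pi YN$ weights must come from a model of the source. The deuteron d-wave, nonmesonic absorption and Coulomb forces among three free particles were left out.

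We have neither evaluated the delay $\tau$ nor refitted the ALICE data. The amplitudes needed for both can be obtained from a coupled-channel Faddeev solution.

\begin{thebibliography}{99}

\bibitem{Mrowczynski} S.~Mr\'owczy\'nski and P.~S{\l}o\'n, Acta Phys. Pol. B \textbf{51}, 1739 (2020); S.~Mr\'owczy\'nski, arXiv:2501.08283.

\bibitem{ALICEpp} ALICE Collaboration, Phys. Rev. X \textbf{14}, 031051 (2024).

\bibitem{ALICE} ALICE Collaboration, arXiv:2602.22833.

\bibitem{LL} R.~Lednick\'y and V.~L.~Lyuboshitz, Sov. J. Nucl. Phys. \textbf{35}, 770 (1982); R.~Lednick\'y, Phys. Part. Nucl. \textbf{40}, 307 (2009).

\bibitem{SIDD} SIDDHARTA-2 Collaboration, values as quoted in Refs.~\cite{Feijoo,Marri}.

\bibitem{Ramos} \`A.~Ramos, J.~M.~Torres-Rincon, A.~de Fagoaga and E.~Cabr\'e, arXiv:2507.22593.

\bibitem{Feijoo} A.~Feijoo, \`A.~Ramos and J.~Torres-Rincon, arXiv:2610.01977.

\bibitem{Marri} S.~Marri and Z.~Rezaei, arXiv:2612.24709.

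\bibitem{KP} S.~E.~Koonin, Phys. Lett. B \textbf{70}, 43 (1977); S.~Pratt, T.~Cs\"org\H{o} and J.~Zim\'anyi, Phys. Rev. C \textbf{42}, 2646 (1990).

\bibitem{Viviani} M.~Viviani \textit{et al.}, Phys. Rev. C \textbf{108}, 064002 (2023), arXiv:2306.02478.

\bibitem{Ogata} K.~Ogata, T.~Fukui, Y.~Kamiya and A.~Ohnishi, arXiv:2103.00100.

\bibitem{Kohno} M.~Kohno and H.~Kamada, arXiv:2507.03792; arXiv:2605.07258.

\bibitem{LLL} R.~Lednick\'y, V.~V.~Lyuboshitz and V.~L.~Lyuboshitz, Phys. At. Nucl. \textbf{61}, 2050 (1998); J.~Haidenbauer, Nucl. Phys. A \textbf{981}, 1 (2019).

\bibitem{Kamiya} Y.~Kamiya, T.~Hyodo, K.~Morita, A.~Ohnishi and W.~Weise, Phys. Rev. Lett. \textbf{124}, 132501 (2020).

\bibitem{Bethe} H.~A.~Bethe, Phys. Rev. \textbf{76}, 38 (1949).

\bibitem{Smith} E.~P.~Wigner, Phys. Rev. \textbf{98}, 145 (1955); G.~L\"uders, Z. Naturforsch. A \textbf{10}, 581 (1955); F.~T.~Smith, Phys. Rev. \textbf{118}, 349 (1960).

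\bibitem{delay} D.~Boll\'e and T.~A.~Osborn, J. Math. Phys. \textbf{20}, 1121 (1979); C.~G\'erard and R.~Tiedra de Aldecoa, J. Math. Phys. \textbf{48}, 122101 (2007).

\bibitem{Pratt} S.~Pratt and S.~Petriconi, Phys. Rev. C \textbf{68}, 054901 (2003); P.~Danielewicz and S.~Pratt, arXiv:nucl-th/0612076.

\bibitem{Murase} K.~Murase and T.~Hyodo, arXiv:2411.08541; arXiv:2509.22844.

\bibitem{Zou} R.~Zou, S.~Xiao and Z.~Xiao, arXiv:2610.24600.

\bibitem{FM} L.~D.~Faddeev and S.~P.~Merkuriev, \textit{Quantum Scattering Theory for Several Particle Systems} (Kluwer, Dordrecht, 1993); W.~Gl\"ockle, \textit{The Quantum Mechanical Few-Body Problem} (Springer, Berlin, 1983).

\bibitem{Trueman} T.~L.~Trueman, Nucl. Phys. \textbf{26}, 57 (1961).

\bibitem{Epelbaum} E.~Epelbaum, S.~Heihoff, U.-G.~Mei{\ss}ner and A.~Tscherwon, arXiv:2504.08631.

\end{thebibliography}

\end{document}
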